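\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\Hd}{\mathcal H^2}
\newcommand{\Lt}{\mathcal L^3}
\newcommand{\LP}{\mathsf L}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\,\mathrm d}
\newcommand{\mres}{\,\llcorner\,}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\SBD}{\mathrm{SBD}}
\newcommand{\SBV}{\mathrm{SBV}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Cohesive fracture in 3D: non-existence of minimizers and the critical exponent for localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

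\begin{document}
\maketitle

\begin{abstract}
We show that the Dirichlet problem for Barenblatt's cohesive energy in three-dimensional isotropic linearized elasticity need not have a solution in $\SBD$, even for a smooth and strictly concave cohesive law. For every law with $g(s)=s+O(s^2)$ and every sufficiently small body, an explicit quadratic boundary displacement forces all minimizing sequences to develop infinitely fine cracks. Their limit is smooth and strained beyond the yield limit at every point. We determine the order of the energy excess in terms of the crack area, and we prove that the condition on $g$ is necessary for such a smooth diffuse state to be a minimizer.
\end{abstract}

\tableofcontents

\section{Introduction}

In Barenblatt's theory \cite{Bar} the two lips of a crack continue to interact as long as they are close. Within the variational approach to fracture \cite{FM,BFM}, the equilibrium of a linearly elastic body $\Omega$ is then sought by minimizing
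\begin{equation}\label{intro1}
\int_\Omega Q(e(u))\de x+\int_{J_u}g(|[u]|)\de\Hd
\end{equation}
among displacements $u\in\SBD$ which satisfy a boundary condition and the non-interpenetration constraint $[u]\cdot\nu_u\ge0$. The law $g$ is concave and nondecreasing, with $g(0)=0$ and a finite slope at the origin, which we normalize to one. Because the slope is finite, any strain in excess of a yield limit can be traded for a fine array of small cracks, and \eqref{intro1} is not lower semicontinuous. The existence problem thus amounts to deciding whether the concavity of $g$ prevents minimizing sequences from using this diffuse mechanism.

In one dimension it does, by a theorem of Braides, Dal Maso and Garroni \cite{BDG}. For scalar displacements in higher dimension the relaxed energy was computed in \cite{BBB}. Dal Maso and Garroni \cite{DMG} conjectured that its local minimizers belong to $\SBV$ and respect the yield limit, and they proved the second property, when $g''(0)<0$, in every open set where the minimizer is of class $C^1$. Finer regularity is known for a prescribed crack plane \cite{CCF}. Crismale and Friedrich \cite{CF} recently recalled the lack of a higher-dimensional counterpart of \cite{BDG}; they construct evolutions under an activation threshold $g(0^+)>0$, which excludes diffuse cracking. In three-dimensional elasticity, Charlotte, Laverne and Marigo \cite{CLM} showed that the elastic response is unstable beyond a yield criterion determined by the surface energy. Bourdin, Marigo, Maurini and Zolesi \cite{BMMZ} studied a related phase-field model under homogeneous loads, and found that a crack forms when the direction of inelastic flow has the form $a\odot\nu$. To our knowledge, it has not been decided whether \eqref{intro1} always has a minimizer for any of the usual softening laws, such as $g(s)=1-e^{-s}$. We answer this question in the negative.

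\medskip
Our starting point is an idea of Bonacini, Conti and Iurlano \cite[Proposition~3.2]{BCI}. For a bar on an elastic foundation, they move an amount $\delta$ of diffuse inelastic strain into a jump. The first-order terms cancel, the surface energy decreases by
\[
\psi(\delta):=\delta-g(\delta),
\]
and the foundation charges $O(\delta^2)$. This rules out diffuse strain if $\psi(s)\sim s^p$ with $1<p<2$, in particular for the exponent $5/3$ which they derive from a phase-field model.

We carry out this comparison in three dimensions, without a foundation. Suppose that diffuse slip is collected on flat cracks of radius $r$, with opening and spacing of order $\delta$. The gain per unit volume is $\psi(\delta)/\delta$. Closing the cracks at their edges costs $\delta^2/r^2$. If the preferred slip plane varies from point to point, the misalignment costs $r^2$. The total cost
\begin{equation}\label{intro2}
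r^2+\frac{\delta^2}{r^2}
\end{equation}
is of order $\delta$ for $r=\sqrt\delta$, so the gain $\psi(\delta)$ competes once more with $\delta^2$. In the first part of the paper (Section~\ref{s:upper}) we make this construction rigorous. It shows that smooth minimizers respect the yield limit whenever $\psi(s)/s^2$ is unbounded (Theorem~\ref{t:sharp}).

The second part (Sections~\ref{s:lower}--\ref{s:proofs}) contains the main point: the quadratic cost cannot be avoided. Curved cracks remove the misalignment only if the slip planes are tangent to a family of surfaces. We exhibit a stress field, obtained by superposing shear and torsion, for which both families of slip planes are contact structures. A subelliptic estimate then bounds the integral of the squared opening, for cracks of any shape, by the excess of the associated plastic energy. If $\psi(s)/s^2$ is bounded and the body is small, the gain never covers the cost, and no minimizer exists (Theorem~\ref{t:main}).

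\medskip
In our example the inelastic strain has the form $a\odot\nu$ at every point. The obstruction is therefore different from the algebraic one in \cite{BMMZ}, and it does not occur for affine displacements (Remark~\ref{r:affine}). It is also absent from the isotropic scalar model, where the preferred planes are tangent to the level sets of $u$. Thus we disprove the analogue for elasticity of both the conjecture and the theorem of \cite{DMG}, but we say nothing about the scalar conjecture. We do not prove existence for \eqref{intro1} when $\psi(s)/s^2$ is unbounded; this would require removing the smoothness assumption from Theorem~\ref{t:sharp}.

The gain of half a derivative from a commutator goes back to H\"ormander \cite{Hor}. Our treatment of large jumps adapts the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort \cite{ChCoFr} and the covering and gluing arguments of \cite{CFI,CCI,CCS}.

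\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{s:setting} describes the model and states the results. Section~\ref{s:upper} contains the upper bound, and Section~\ref{s:lower} the lower bound. Two technical estimates used for the latter are proved in Section~\ref{s:proofs}.

\medskip\noindent\textbf{Notation.}
We write $a\odot\nu$ for the symmetrized tensor product, $\|\cdot\|$ for the total mass of a measure, and $B_r$ for the open ball of radius $r$ centred at $0$. For $u\in\BD$ the symmetric gradient is the measure
\[
Eu=e(u)\Lt+E^cu+[u]\odot\nu_u\,\Hd\mres J_u ,
\]
and $u\in\SBD$ if $E^cu=0$. We refer to \cite{ACDM,Tem} for slicing, compactness and the Korn--Poincar\'e inequality in $\BD$. A rigid motion is an affine map with zero symmetric gradient.

\section{Cohesive fracture in linearized elasticity: setting and main results}\label{s:setting}

Let $Q(e):=\frac12\C e:e$, where $\C e:=2k_1e_D+k_2(\tr e)I$, $k_1,k_2>0$, and $e_D$ is the deviatoric part of $e$. We consider two ways to measure the opening $N(a,\nu)$ of a jump $a$ across a surface with unit normal $\nu$:
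\begin{enumerate}
\item[(I)] only jumps with $a\cdot\nu\ge0$ are admissible, and $N(a,\nu):=|a|$;
\item[(II)] all jumps are admissible, and $N(a,\nu):=\sqrt2\,|a\odot\nu|=(|a|^2+(a\cdot\nu)^2)^{1/2}$.
\end{enumerate}
Model (I) is \eqref{intro1}. Model (II) uses an effective opening of the kind in \cite{OP}, and shows that the results do not hinge on the unilateral constraint. We set $s_u:=N([u],\nu_u)$.

The function $g:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, with $g(0)=0$ and $g'(0)=1$. It may be bounded. Then $\psi(s)=s-g(s)$ is nonnegative and nondecreasing, and we define
\[
\kappa:=\sup_{s>0}\frac{\psi(s)}{s^2}\in[0,\infty].
\]

Let $\mathcal C$ be the convex hull of the matrices $a\odot\nu$, with $(a,\nu)$ admissible and $N(a,\nu)\le1$. It is compact, it contains $0$, and $|M|\le1$ for $M\in\mathcal C$. The set of sustainable stresses, the cost of diffuse cracking, and the resulting bulk density are
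\begin{gather*}
\K:=\{\varsigma:\ \varsigma:M\le1\text{ for all }M\in\mathcal C\},\qquad H(p):=\sup_{\varsigma\in\K}\varsigma:p,\\
W(e):=\min_p\{Q(e-p)+H(p)\}.
\end{gather*}
All matrices here are symmetric. We shall use two facts from convex analysis. First, $H$ is the gauge of $\mathcal C$. By Carath\'eodory's theorem, if $H(p)<\infty$ there are admissible pairs $(a_i,\nu_i)$ with
\begin{equation}\label{cara}
p=\sum_{i=1}^7a_i\odot\nu_i,\qquad |p|\le\sum_{i=1}^7N(a_i,\nu_i)\le H(p).
\end{equation}
Second, the optimal $p$ in $W(e)$ is unique, is a Lipschitz function of $e$, and is characterized by
\begin{equation}\label{opt}
\varsigma:=\C(e-p)\in\K,\qquad \varsigma:p=H(p).
\end{equation}
In particular, $p=0$ if and only if $\C e\in\K$.

Let $\Omega\subset\R^3$ be a nonempty bounded Lipschitz open set. Given $w\in H^1_{\rm loc}(\R^3;\R^3)$, we denote by $\mathcal A(w)$ the set of $u\in\BD_{\rm loc}(\R^3)$ with $u=w$ a.e.\ outside $\Omega$. Cracks on $\partial\Omega$ are allowed, and no bound on $u$ is imposed. The cohesive energy is
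\[
\F(u;\Omega):=\int_\Omega Q(e(u))\de x+\int_{J_u\cap\overline\Omega}g(s_u)\de\Hd
\]
if $E^cu=0$ in $\Omega$, and $+\infty$ otherwise. The counterpart of the relaxed energies in \cite{BBB,DMG,BCI} is
\[
\Phi(u;\Omega):=\int_\Omega W(e(u))\de x+H(E^cu)(\Omega)+\int_{J_u\cap\overline\Omega}g(s_u)\de\Hd ,
\]
where $H(E^cu):=H\big(\frac{\mathrm dE^cu}{\mathrm d|E^cu|}\big)|E^cu|$. Both functionals are $+\infty$ unless the jumps are admissible $\Hd$-a.e. Clearly $\Phi\le\F$; no relaxation theorem will be needed. We omit $\Omega$ when it is understood.

Set $\varpi:=1$ in model (I) and $\varpi:=0$ in model (II). For $L>0$ our boundary datum is
\begin{equation}\label{defw}
w_L(x):=-\frac{\varpi}{3k_2}\,x+\frac1{k_1}(x_1,-x_2,0)+\frac1{k_1L}(x_2x_3,\,x_1x_3,\,-x_1x_2).
\end{equation}

\begin{theorem}[Non-existence]\label{t:main}
There is $\kappa_0>0$, depending only on $\C$, with the following property. Assume that $\kappa L\le\kappa_0$ and $\Omega\subset B_L$, and let $m:=\Phi(w_L)$. Then:
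\begin{enumerate}
\item[(i)] $w_L$ is the unique minimizer of $\Phi$ in $\mathcal A(w_L)$, and $\C e(w_L)\notin\K$ at every point;
\item[(ii)] the infimum of $\F$ in $\mathcal A(w_L)$ equals $m$ and is not attained, and every minimizing sequence converges in measure to $w_L$;
\item[(iii)] there is $C\ge1$, depending on $\C$, $L$ and $\Omega$, such that for all $\alpha\ge C$
\[
\frac1{C\alpha}\le\inf\big\{\F(u)-m:\ u\in\mathcal A(w_L),\ \Hd(J_u)\le\alpha\big\}\le\frac C\alpha .
\]
\end{enumerate}
\end{theorem}

The theorem applies, for $L$ small, to every law with $\kappa<\infty$. The next result shows that (i) has no analogue for any other law.

\begin{theorem}[Sharpness]\label{t:sharp}
Assume that $\kappa=\infty$. Let $\Omega$ and $w$ be arbitrary, and let $u$ minimize $\Phi$ in $\mathcal A(w)$. Then $\C e(u)\in\K$ in every open subset of $\Omega$ in which $u$ is of class $C^2$.
\end{theorem}

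\begin{remark}\rm
If an activation cost $\epsilon\Hd(J_u)$ is added to $\F$, then by (iii) the infimum exceeds $m$ by a quantity of exact order $\sqrt\epsilon$ as $\epsilon\to0$. Competitors achieving this order have crack area of order $\epsilon^{-1/2}$. By (ii), an incremental minimization scheme in $\SBD$ without activation cost may have no solution already at its first step.
\end{remark}

\section{Diffuse versus localized slip: the upper bound}\label{s:upper}

We first transfer diffuse strain to jumps, at the cost predicted by \eqref{intro2}.

\begin{proposition}\label{p:upper}
Let $V$ be a bounded Lipschitz open set, let $u$ be of class $C^2$ near $\overline V$, and assume that $\C e(u)\notin\K$ at some point of $V$. There are $C,c>0$ such that for every small $\delta>0$ one can find $\vp\in\SBV(\R^3;\R^3)$, vanishing outside $V$, with $|\vp|\le C\delta$, $\Hd(J_\vp)\le C/\delta$, and
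\begin{equation}\label{upper}
\F(u+\vp;V)\le\int_VW(e(u))\de x+C\delta-c\,\frac{\psi(c\delta)}\delta .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $u\in C^2_c(\R^3;\R^3)$. The fields $p(x)$ and $\varsigma(x)$ associated with $e(u)(x)$ by \eqref{opt} are bounded and Lipschitz. Let $r:=\sqrt\delta$. Take a smooth partition of unity $(\eta_k)$ subordinate to the balls $B(x_k,2r)$, $x_k\in r\mathbb Z^3$, with $|\nabla\eta_k|\le C/r$. Put $p_k:=p(x_k)$, $\varsigma_k:=\varsigma(x_k)$ and $\bar p:=\sum_k\eta_kp_k$. By \eqref{opt},
\[
Q(e(u)-\bar p)+\sum_k\eta_kH(p_k)-W(e(u))=Q(p-\bar p)+\sum_k\eta_k(\varsigma_k-\varsigma):p_k .
\]
Since $\varsigma_k:p\le H(p)=\varsigma:p$, we have $(\varsigma_k-\varsigma):p_k\le(\varsigma_k-\varsigma):(p_k-p)$. Hence
\begin{equation}\label{misal}
Q(e(u)-\bar p)+\sum_k\eta_kH(p_k)\le W(e(u))+Cr^2.
\end{equation}

Write $p_k=\sum_ia_{ki}\odot\nu_{ki}$ as in \eqref{cara}, and let $t_{ki}:=N(a_{ki},\nu_{ki})\le C$. We use the sawtooth function $\mathsf s(y):=\lfloor y\rfloor-y+\frac12$ and the cut-off $\zeta:=\min\{1,\dist(\cdot,\R^3\setminus V)/\delta\}$ to define
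\[
\vp(x):=\delta\,\zeta(x)\sum_{k,i}\eta_k(x)\,\mathsf s\Big(\frac{x\cdot\nu_{ki}}\delta+\omega_{ki}\Big)a_{ki}.
\]
The phases $\omega_{ki}$ are independent and uniformly distributed in $(0,1)$, and $\mathbb E$ denotes the average over them. Almost surely the jump planes of different terms are distinct. The jumps $\delta\zeta\eta_ka_{ki}$, with normals $\nu_{ki}$, are then admissible. There are $O(r^{-3})$ nonzero terms, each with jump area $O(r^3/\delta)$, so $\Hd(J_\vp)\le C/\delta$.

We have $e(\vp)=-\zeta\bar p+q$, where $q$ collects the terms containing $\nabla(\zeta\eta_k)$ and $\mathbb Eq=0$. Moreover $|q|\le C\delta/r$ a.e.\ on $\{\zeta=1\}$, and $|q|\le C$ on $V\cap\{\zeta<1\}$, a set of volume $O(\delta)$. Therefore
\[
\mathbb E\int_VQ(e(u+\vp))\de x\le\int_VQ(e(u)-\bar p)\de x+C\delta .
\]
By Fubini's theorem, the average of the surface energy is
\[
\frac1\delta\sum_{k,i}\int_Vg(\delta\zeta\eta_kt_{ki})\de x
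\le\int_V\sum_k\eta_kH(p_k)\de x-\frac1\delta\sum_{k,i}\int_V\psi(\delta\zeta\eta_kt_{ki})\de x .
\]
By assumption, $|p|$ is bounded away from zero on a ball compactly contained in $V$. For $\delta$ small, \eqref{cara} shows that at each point of this ball some product $\zeta\eta_kt_{ki}$ is at least a fixed $c>0$. Since $\psi$ is nondecreasing, \eqref{misal} now gives \eqref{upper} on average, and hence for some choice of the phases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
If the conclusion fails, Proposition~\ref{p:upper} applies in a ball $V\subset\subset\Omega$. Minimality and $\Phi\le\F$ give $c\,\psi(c\delta)\le C\delta^2$ for all small $\delta$. As $\psi(s)\le s$, this implies $\kappa<\infty$.
\end{proof}

\begin{remark}\label{r:affine}\rm
If $u$ is affine, one can replace the functions $\zeta\eta_k$ by one fixed $\eta\in C_c^\infty(V;[0,1])$ and use $W(e(u)-\eta p+q)\le Q(e(u)-p+q)+(1-\eta)H(p)$. This gives \eqref{upper} for $\Phi$, with $C\delta^2$ in place of $C\delta$. Thus, if $g''(0)<0$, no affine map beyond the yield limit minimizes $\Phi$, however small the body is.
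\end{remark}

\section{Diffuse versus localized slip: the lower bound}\label{s:lower}

Replacing $u(x)$ by $u(Lx)/L$, $\Omega$ by $\Omega/L$, and $g(s)$ by $g(Ls)/L$ divides both energies by $L^3$ and turns $\kappa$ into $\kappa L$. From now on we therefore take $L=1$ and write $w:=w_1$.

\subsection{A stress field with twisting slip planes}

Let $\vartheta(x_3):=\frac12\arctan x_3$, and consider the horizontal unit vector fields
\[
b:=(\cos\vartheta,\sin\vartheta,0),\quad d:=(-\sin\vartheta,\cos\vartheta,0),\quad n_1:=\frac{b-d}{\sqrt2},\quad n_2:=\frac{b+d}{\sqrt2}.
\]
We define
\[
P:=n_1\odot n_2=\frac{b\otimes b-d\otimes d}2=\frac1{2\sqrt{1+x_3^2}}\begin{pmatrix}1&x_3&0\\x_3&-1&0\\0&0&0\end{pmatrix},\qquad \sigma:=2P-\varpi I .
\]
Then $P\in\mathcal C$, $\sigma:P=1$ and $\operatorname{div}\sigma=0$. Moreover $\sigma=\sigma_1+\sigma_2$, where
\[
\sigma_1:=-2\,d\otimes d,\quad\sigma_2:=-\mathbf e_3\otimes\mathbf e_3\quad\text{in (I)},\qquad
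\sigma_1:=-d\otimes d,\quad\sigma_2:=b\otimes b\quad\text{in (II)}.
\]

\begin{lemma}\label{l:alg}
The fields $\sigma_1$, $\sigma_2$ and $\sigma$ take values in $\K$, and
\begin{equation}\label{alg}
|M-P|^2\le1-\sigma:M\qquad\text{for all }M\in\mathcal C .
\end{equation}
\end{lemma}

\begin{proof}
By convexity it suffices to consider $M=a\odot\nu$, with $(a,\nu)$ admissible and $N(a,\nu)\le1$. In both models $|M|^2=\frac12(|a|^2+(a\cdot\nu)^2)\le\frac12+\varpi\tr M$. Since $|P|^2=\frac12$, this is \eqref{alg}, and $\sigma\in\K$ follows. The eigenvalues of $M$ are $0$ and $\frac12(a\cdot\nu\pm|a|)$. They lie in $[-\frac12,1]$ in (I) and in $[-1,1]$ in (II). Hence $\sigma_i:M\le1$.
\end{proof}

Differentiating \eqref{defw} we find
\[
e(w)=e_0+\lambda P,\qquad e_0:=\C^{-1}\sigma,\qquad\lambda:=\frac{2\sqrt{1+x_3^2}-1}{k_1}>0 .
\]
Since $\sigma\in\K$, $P\in\mathcal C$ and $\sigma:P=1$, we have $H(P)=1$. By \eqref{opt}, the optimal $p$ for $e(w)$ is $\lambda P\neq0$. Consequently
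\begin{equation}\label{defm}
\C e(w)\notin\K\ \text{ everywhere},\qquad m=\int_\Omega\big(Q(e_0)+\lambda\big)\de x<\F(w).
\end{equation}

\subsection{Two auxiliary estimates}

The following two statements are proved in Section~\ref{s:proofs}. The first one is the only place where the rotation of $P$ is used.

\begin{proposition}[Subelliptic bound on the openings]\label{p:sub}
Let $\vp\in\BD(\R^3)$ satisfy
\[
E\vp=(\e-\lambda P)\Lt+M\mu+R .
\]
Here $\e\in L^2$, $\lambda$ is a Borel function with $0\le\lambda\le\Lambda_0$, $\mu$ is a finite positive measure, $|M|\le1$, and $R$ is a finite matrix-valued measure. Assume that $\vp,\e,\lambda,\mu,R$ have compact support in $B_2$. If $\mu\ge s\,\Hd\mres J$ for a countably $\Hd$-rectifiable Borel set $J$ and a Borel function $s\ge0$, then
\[
\int_J\min\{s^2,s\}\de\Hd\le C\Big(\int|\e|^2\de x+\int|M-P|^2\de\mu+\|R\|\Big),
\]
where $C$ depends only on $\Lambda_0$.
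\end{proposition}

If $g$ is bounded, the energy controls the area of the large jumps but not their amplitude. The second statement removes them.

\begin{lemma}[Removal of a set of jumps]\label{l:remove}
Let $\vp\in\BD(\R^3)$, and let $Z\subset J_\vp$ be a bounded Borel set with $\Hd(Z)<\infty$. There are an open set $U$ and $\tilde\vp\in\BD(\R^3)$ such that, for an absolute constant $C$:
\begin{enumerate}
\item[(i)] $\Hd(Z\setminus U)=0$, and $U$ is covered by countably many balls which meet $Z$ and whose radii satisfy $\sum_ir_i^2\le C\Hd(Z)$;
\item[(ii)] on $\R^3\setminus U$ we have $\tilde\vp=\vp$ a.e.\ and $E\tilde\vp=E\vp$ as measures;
\item[(iii)] $|E\tilde\vp|(U)\le C|E\vp|(U\setminus Z)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{t:main}}

In Steps 1--4 all constants depend only on $\C$.

\medskip\noindent\textit{Step 1: splitting the energy.}
Let $u\in\mathcal A(w)$, let $\mathcal E$ denote either $\Phi(u)$ or $\F(u)$, and assume $\mathcal E\le m+1$. Write $e(u)=e+p$ in $\Omega$, where $p$ is optimal for $W(e(u))$ in the first case and $p=0$ in the second. For $\kappa_0\le\frac14$ set
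\[
s_0:=\kappa_0^{-1/2},\qquad Z:=\{x\in J_u:s_u>s_0\},\qquad J:=J_u\setminus Z,\qquad A:=\Hd(Z).
\]
Since $\psi(s)\le\kappa_0s^2$ and $g$ is nondecreasing,
\begin{equation}\label{split}
g(s_u)\ge\frac{s_0}2\ \text{ on }Z,\qquad\psi(s_u)\le\sqrt{\kappa_0}\,\min\{s_u^2,s_u\}\ \text{ on }J .
\end{equation}
In particular $A\le C\sqrt{\kappa_0}$. Put $\vp:=u-w$ and $\e:=e-e_0$, and set $p$, $\e$ and $\lambda$ equal to zero outside $\Omega$. The measure
\[
\mu:=H(p)\Lt+H(E^cu)+s_u\Hd\mres J
\]
is finite, and there is a Borel field $M$ with values in $\mathcal C$ such that
\[
F:=E\vp\mres(\R^3\setminus Z)=(\e-\lambda P)\Lt+M\mu .
\]
By \eqref{defm},
\begin{equation}\label{defD}
D:=\int_\Omega Q(e)\de x+\|\mu\|-m=\int\big(Q(\e)+\sigma:\e-\lambda\big)\de x+\|\mu\|,
\end{equation}
and
\begin{equation}\label{ED}
\mathcal E-m=D+\int_Zg(s_u)\de\Hd-\int_J\psi(s_u)\de\Hd .
\end{equation}
For any bounded Borel field $\tilde\sigma$ we can rewrite \eqref{defD} as
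\begin{equation}\label{calib}
D=\int Q(\e)\de x+\int(1-\tilde\sigma:M)\de\mu+\int(\sigma-\tilde\sigma):(\e-\lambda P)\de x+\int\tilde\sigma:\mathrm dF .
\end{equation}
Let $U$ and $\tilde\vp$ be given by Lemma~\ref{l:remove}. If $\kappa_0$ is small, then $U\subset B_{3/2}$, so $\tilde\vp$ has compact support in $B_2$.

\medskip\noindent\textit{Step 2: a stress field which avoids $U$.}
Each $\sigma_i$ is a constant multiple of $\xi\otimes\xi$, with $\xi$ equal to $b$, $d$ or $\mathbf e_3$. The integral curves of $\xi$ are straight lines. They are the fibres of the map $\pi_i$ given, respectively, by $(x\cdot d,x_3)$, $(x\cdot b,x_3)$ or $(x_1,x_2)$. For every smooth $f$ the field $(f\circ\pi_i)\sigma_i$ is divergence free, so its integral against $E\vp$ vanishes. In other words, the push-forward of the measure $\sigma_i:E\vp$ under $\pi_i$ is zero.

Consider the open sets $T_i:=\pi_i^{-1}(\pi_i(U))$, and let
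\[
\tilde\sigma:=(1-\chi_{T_1})\sigma_1+(1-\chi_{T_2})\sigma_2 .
\]
This field vanishes on $U$, and takes values in $\K$ by Lemma~\ref{l:alg}. As $|E\vp|(Z\setminus U)=0$, the previous observation gives $\int\tilde\sigma:\mathrm dF=\int\tilde\sigma:\mathrm dE\vp=0$.

The fibres which meet a ball of radius $r$ fill a volume at most $Cr^2$ in $B_1$. This is clear for vertical lines. Horizontal ones fill a strip of width at most $2r$ at each height, in an interval of heights of length $2r$. Hence $\Lt(T_i\cap\Omega)\le CA$. By Young's inequality, \eqref{calib} yields
\[
\frac12\int Q(\e)\de x+\mu(U)\le D+C_1A .
\]
We set $Y:=D+(C_1+1)A$. Using $U\subset T_1$ and $|\e|\le1+|\e|^2$, we conclude that
\begin{equation}\label{Y1}
A+|D|+\int|\e|^2\de x+|F|(U)\le CY .
\end{equation}

\medskip\noindent\textit{Step 3: the gain does not cover the cost.}
By Lemma~\ref{l:remove} and \eqref{Y1}, the measure $R:=E\tilde\vp-F$ satisfies $\|R\|\le C|F|(U)\le CY$. Since $\operatorname{div}\sigma=0$, we have $\int\sigma:\mathrm dF=-\int\sigma:\mathrm dR$. We now use \eqref{calib} with $\tilde\sigma=\sigma$, together with \eqref{alg}, and obtain
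\begin{equation}\label{Y2}
\int|\e|^2\de x+\int|M-P|^2\de\mu+\|R\|\le CY .
\end{equation}
Proposition~\ref{p:sub}, applied to $\tilde\vp$, gives
\begin{equation}\label{Y3}
\int_J\min\{s_u^2,s_u\}\de\Hd\le C_2Y .
\end{equation}
We fix $\kappa_0$ so small that, in addition, $s_0\ge2(C_1+1)$ and $C_2\sqrt{\kappa_0}\le\frac12$. Then \eqref{split}, \eqref{ED} and \eqref{Y3} imply
\begin{equation}\label{Y4}
\mathcal E-m\ge\frac Y2\ge0 .
\end{equation}
Thus $w$ minimizes $\Phi$. Since $Y\le2$, it also follows from \eqref{defD} and \eqref{Y1} that
\begin{equation}\label{mass}
\Big|\,\|\mu\|-\int_\Omega\lambda\de x\Big|\le C\sqrt Y .
\end{equation}

\medskip\noindent\textit{Step 4: minimizing sequences.}
Let $\Phi(u_k)\to m$, so that $Y_k\to0$. By \eqref{Y2} and \eqref{mass}, the functions $\tilde\vp_k$, which are supported in $B_2$, are bounded in $\BD$. As $P\mathbf e_3=0$, the same estimates give $\|E\tilde\vp_k\,\mathbf e_3\|\to0$. Any $L^1$ limit point $v$ therefore has compact support and $Ev\,\mathbf e_3=0$. This gives first $\partial_3v_3=0$, so $v_3=0$, and then $\partial_3v_1=\partial_3v_2=0$, so $v=0$. Since $\Lt(U_k)\to0$, we conclude that $u_k\to w$ in measure. Applied to a constant sequence this proves uniqueness, and (i) follows from \eqref{defm}.

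\medskip\noindent\textit{Step 5: conclusion.}
Proposition~\ref{p:upper}, with $V=\Omega$ and $u=w$, gives $\inf\F\le m$ and the upper bound in (iii). Since $\F\ge\Phi\ge m$, minimizing sequences of $\F$ are minimizing for $\Phi$. By Step 4 they converge in measure to $w$, and the only possible minimizer of $\F$ is $w$. This is excluded by \eqref{defm}, which proves (ii).

Finally, let $\mathcal E=\F(u)\le m+1$ and $\Hd(J_u)\le\alpha$ with $\alpha\ge1$. By \eqref{Y3} and H\"older's inequality,
\[
\|\mu\|=\int_Js_u\de\Hd\le(\alpha C_2Y)^{1/2}+C_2Y .
\]
Hence \eqref{mass} gives $\int_\Omega\lambda\de x\le C\sqrt{\alpha Y}$, and the lower bound in (iii) follows from \eqref{Y4}. \qed

\section{Auxiliary estimates: proofs}\label{s:proofs}

\subsection{Proof of Proposition~\ref{p:sub}}

We begin with a linear estimate. Let $\Pi=\Pi(x_3)$ be the orthogonal projection of symmetric matrices onto $P(x_3)^\perp$. We show that $\Pi E\vp$ controls half a horizontal derivative of $\vp_1$, simultaneously in $L^1$ and in $L^\infty$.

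Objects supported in $B_2$ are regarded as defined on $\mathbb X:=(\R/10\mathbb Z)^2\times\R$. A hat denotes the Fourier transform in $(x_1,x_2)$, with dual variable $\xi$, and we write $z$ for $x_3$. Fix a real radial function $\phi\in C_c^\infty(\{\frac12<|\xi|<2\})$ with $\sum_{j\in\mathbb Z}\phi(2^j\xi)=1$ for $\xi\ne0$. Let $\LP_t$ be the multiplier $\phi(t\xi)$; on $\mathbb X$ it vanishes for $t\ge4$. We also set
\[
\Delta_hv(x):=v(x+2h\mathbf e_1)-v(x-2h\mathbf e_1).
\]

We call a linear operator $T$ on finite measures \emph{tame} if $\|Tf\|\le C\|f\|$, and $\|Tf\|_\infty\le C\|f\|_\infty$ whenever $f$ is a bounded function, with an absolute constant $C$. We shall only use sums and compositions of the following tame operators:
\begin{enumerate}
\item[(a)] multiplications by bounded continuous functions of $z$;
\item[(b)] convolutions with measures of bounded mass;
\item[(c)] multipliers $\mathsf m(\xi\cdot n_1(z),\xi\cdot n_2(z))$, where $\mathsf m$ is the Fourier transform of a measure of bounded mass on $\R^2$.
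\end{enumerate}
The operators in (c) are tame because they are superpositions of push-forwards by the volume-preserving maps $x\mapsto x+y_1n_1(x_3)+y_2n_2(x_3)$. All three types are continuous under narrow convergence of measures.

\begin{lemma}\label{l:lin}
For $h\in(0,1]$ and $t>0$ there is a tame operator $T_{h,t}$ such that, for every $\vp\in\BD(\R^3)$ with compact support in $B_2$ and $f:=\Pi E\vp$,
\[
\Delta_h\LP_t\vp_1=\sqrt t\,\min\{1,h/t\}\;T_{h,t}\LP_tf\qquad\text{in }\{|z|<2\}.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that $\vp$ is smooth, and we may take $t<4$. The letter $T$ denotes various tame operators independent of $\vp$. On the support of $\phi(t\,\cdot)$, a smooth symbol which is homogeneous of degree $k$ equals $t^{-k}$ times the transform of a kernel with bounded $L^1$ norm. We use this fact without further mention.

Put $f_i:=fn_i\cdot n_i$ and $\gamma_i:=\xi\cdot n_i(z)$, and consider the vorticity $\omega:=\partial_1\vp_2-\partial_2\vp_1$. Since $Pn_i\cdot n_i=0$ and $P\mathbf e_3=0$, we have $\hat f_i=\mathrm i\gamma_i\,\hat\vp\cdot n_i$ and $f\mathbf e_3=e(\vp)\mathbf e_3$. Also $\hat\omega=\mathrm i\gamma_1\hat\vp\cdot n_2-\mathrm i\gamma_2\hat\vp\cdot n_1$. It follows that
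\begin{equation}\label{ident}
\partial_1\vp_1+\partial_2\vp_2=f_1+f_2,\qquad
\partial_3\omega=2(\partial_1f_{23}-\partial_2f_{13}),\qquad
\gamma_1\gamma_2\,\hat\omega=\gamma_1^2\hat f_2-\gamma_2^2\hat f_1 .
\end{equation}
We claim that $\omega_t:=\LP_t\omega$ satisfies
\begin{equation}\label{claim}
\omega_t=t^{-1/2}\,T\LP_tf\qquad\text{in }\{|z|<2\}.
\end{equation}

Take $\beta\in C_c^\infty(-1,1)$ equal to one near $0$, and define
\[
a_z(\xi):=1-\big(1-\beta(\sqrt t\,\gamma_1)\big)\big(1-\beta(\sqrt t\,\gamma_2)\big).
\]
This is a multiplier of type (c). The function $q(y):=(1-\beta(y))/y$ belongs to $H^1(\R)$, so it is the transform of an integrable function. The last identity in \eqref{ident} gives
\[
(1-a_z)\hat\omega=\sqrt t\,\Big[\big(1-\beta(\sqrt t\gamma_1)\big)q(\sqrt t\gamma_2)\,\gamma_1\hat f_2-\big(1-\beta(\sqrt t\gamma_2)\big)q(\sqrt t\gamma_1)\,\gamma_2\hat f_1\Big].
\]
Identifying symbols with operators, and using also the second identity in \eqref{ident}, we obtain on all of $\mathbb X$
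\begin{equation}\label{two}
(1-a_z)\omega_t=t^{-1/2}\,T\LP_tf,\qquad\partial_3\omega_t=t^{-1}\,T\LP_tf .
\end{equation}

We next choose $l\le800\sqrt t$ such that
\begin{equation}\label{disj}
a_z\,a_{z+l}\,\omega_t(\cdot,z+l)=0\qquad\text{for }|z|<2 .
\end{equation}
If $200\sqrt t>1$ we take $l:=4$, so that $\omega_t(\cdot,z+l)=0$. Otherwise we take $l:=200\sqrt t\le1$. If $\phi(t\xi)a_z(\xi)\ne0$, then $|\gamma_i|\le t^{-1/2}\le2\sqrt t\,|\xi|$ for some $i$. The polar angle of $\xi$ is then within $\pi\sqrt t$ of $\vartheta(z)+\frac\pi4$, modulo $\frac\pi2$. On the other hand $\frac1{20}\le\vartheta'\le\frac12$ on $[-3,3]$, so
\[
2\pi\sqrt t<10\sqrt t\le\vartheta(z+l)-\vartheta(z)\le\tfrac12 .
\]
Hence $\phi(t\xi)a_z(\xi)a_{z+l}(\xi)=0$, which proves \eqref{disj}.

By \eqref{disj}, for $|z|<2$,
\[
\omega_t(\cdot,z)=(1-a_z)\omega_t(\cdot,z)+a_z(1-a_{z+l})\omega_t(\cdot,z+l)-a_z\int_0^l\partial_3\omega_t(\cdot,z+y)\de y .
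\]
Together with \eqref{two}, this proves \eqref{claim}.

Finally, $(\partial_1^2+\partial_2^2)\vp_1=\partial_1(f_1+f_2)-\partial_2\omega$, so \eqref{claim} gives $\LP_t\vp_1=\sqrt t\,T\LP_tf$ in $\{|z|<2\}$. On the range of $\LP_t$, the operator $\Delta_h$ is a horizontal convolution with a measure of mass at most $C\min\{1,h/t\}$. The lemma follows.
\end{proof}

The lemma cannot be applied directly, because the misalignment $|M-P|$ is square integrable only with respect to $\mu$, whose concentration is what we want to bound. We therefore measure this concentration at all scales and absorb it. The truncation below is the one used in the proof of the Marcinkiewicz interpolation theorem.

\begin{proof}[Proof of Proposition~\ref{p:sub}]
Let $\theta:=|M-P|$ and $X:=\int|\e|^2\de x+\int\theta^2\de\mu+\|R\|$. We write $x=(x_1,y)$ with $y\in\R^2$. Constants depend only on $\Lambda_0$.

\medskip\noindent\textit{Step 1: slicing.}
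In $B_2$ we have $P_{11}\ge\frac15$, so $M_{11}\ge\frac15-\theta\ge\frac1{10}-3\theta^2$. Therefore
\begin{equation}\label{mono}
\tfrac1{10}\,\mu\le D_1\vp_1+(\Lambda_0+1)\Lt+\rho,\qquad\rho:=|\e|^2\Lt+3\theta^2\mu+|R|,\qquad\|\rho\|\le3X .
\end{equation}
Let $\mathcal N\subset\R^2$ be a Lebesgue-null Borel set which carries the singular part of the $y$-marginal of $\mu$. By slicing, $|D_1\vp_1|(\R\times\mathcal N)=0$, so $\mu(\R\times\mathcal N)\le30X$. We move this part of $M\mu$ into $R$ and remove $\R\times\mathcal N$ from $J$. Both sides of the desired inequality change by at most $CX$.

We may thus assume that $\mu=\int\mu_y\de y$, with measures $\mu_y$ on $\R$. The projection $x\mapsto y$ has Jacobian at most one on $J$. By the area formula and uniqueness of the disintegration, for a.e.\ $y$ we have $\mu_y(\{x_1\})\ge s(x_1,y)$ whenever $(x_1,y)\in J$.

Set $\Lambda:=20(4\Lambda_0+5)$, and for $h\in(0,1]$ define
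\[
\mathcal B_h:=\big\{x:\ \mu_y([x_1-h,x_1+h])>\Lambda h\big\},\qquad\Sigma:=\int_0^1\mu(\mathcal B_h)\de h<\infty .
\]
For $\mu$-a.e.\ $x\in J$ we have $x\in\mathcal B_h$ whenever $h<s(x)/\Lambda$. Hence $\int_J\min\{s^2,s\}\de\Hd\le\Lambda\Sigma$, and it remains to prove that $\Sigma\le CX$.

\medskip\noindent\textit{Step 2: concentration forces large increments.}
Let $G_h(x):=\mu_y([x_1-2h,x_1+2h])$. If the segment $[x_1-h,x_1+h]\times\{y\}$ meets $\mathcal B_h$, then $G_h(x)>\Lambda h$. By Fubini's theorem,
\[
2h\,\mu(\mathcal B_h)\le\int_{\{G_h>\Lambda h\}}G_h\de x\le2\int\Big(G_h-\frac{\Lambda h}2\Big)_+\de x .
\]
Convolving \eqref{mono} with the length measure on $[-2h,2h]\mathbf e_1$, we find a function $r_h\ge0$ with $\int r_h\de x\le4h\|\rho\|$ and
\[
\tfrac1{10}G_h\le\Delta_h\vp_1+4(\Lambda_0+1)h+r_h\qquad\text{a.e.}
\]
By the choice of $\Lambda$,
\begin{equation}\label{incr}
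h\,\mu(\mathcal B_h)\le10\int(\Delta_h\vp_1-h)_+\de x+ChX .
\end{equation}
The integrand vanishes outside $(-4,4)\times(-2,2)^2$, so the integral can be computed on $\mathbb X\cap\{|z|<2\}$.

\medskip\noindent\textit{Step 3: truncation.}
We have $f:=\Pi E\vp=\Pi\e\,\Lt+\Pi M\,\mu+\Pi R$, with $|\Pi M|\le\theta$. Fix $c\in(0,1)$, to be chosen below; the constants $C$ do not depend on it. For $\tau\in(0,1]$ let
\[
f^\tau:=\Pi\e\,\Lt\mres\{|\e|\le c\sqrt\tau\}+\Pi M\,\mu\mres\big(\{\theta\le c\sqrt\tau\}\setminus\mathcal B_\tau\big),\qquad K(\tau):=\sqrt\tau\,\|f-f^\tau\| .
\]
Then
\[
K(\tau)\le\sqrt\tau\Big(\int_{\{|\e|>c\sqrt\tau\}}|\e|\de x+\int_{\{\theta>c\sqrt\tau\}}\theta\de\mu+\|R\|\Big)+c\,\tau\,\mu(\mathcal B_\tau),
\]
and Fubini's theorem gives
\begin{equation}\label{Kint}
\int_0^1K(\tau)\frac{\mathrm d\tau}\tau\le\frac2c\,X+c\,\Sigma .
\end{equation}
On every line parallel to $\mathbf e_1$, the part of $\mu_y$ outside $\mathcal B_\tau$ gives mass at most $\Lambda\tau$ to each interval of length $\tau$. It therefore gives mass at most $2\Lambda\max\{t,\tau\}$ to each interval of length $t$. The kernel of $\LP_t$ on $\R^2$ is bounded by $Ct^{-2}(1+|x_1|/t)^{-2}(1+|x_2|/t)^{-2}$. Hence
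\begin{equation}\label{good}
\|\LP_tf^\tau\|_\infty\le C\,c\sqrt\tau\,\max\{1,\tau/t\}.
\end{equation}

\medskip\noindent\textit{Step 4: summation over the scales.}
For $j\in\mathbb Z$ let $t_j:=2^jh$ and $\tau_j:=h\min\{1,2^{j/2}\}$. Since $\Delta_h\vp_1$ has zero horizontal mean,
\[
\Delta_h\vp_1=\sum_j\Delta_h\LP_{t_j}\vp_1\qquad\text{in }L^1(\mathbb X).
\]
We apply Lemma~\ref{l:lin} to the $j$-th term and split $f=f^{\tau_j}+(f-f^{\tau_j})$. In $\{|z|<2\}$ the term becomes a sum $v_j'+v_j''$. By \eqref{good} and the definition of $K$,
\begin{align*}
\|v_j'\|_\infty&\le C\,c\,\sqrt{t_j\tau_j}\,\min\{1,2^{-j}\}\max\{1,\tau_j/t_j\}\le C\,c\,h\,2^{-|j|/4},\\
\|v_j''\|_{L^1}&\le C\sqrt{t_j/\tau_j}\,\min\{1,2^{-j}\}\,K(\tau_j)\le C\,2^{-|j|/4}K(\tau_j).
\end{align*}
If $c$ is small, then $\sum_j\|v_j'\|_\infty\le h$, and \eqref{incr} yields
\[
h\,\mu(\mathcal B_h)\le C\sum_j2^{-|j|/4}K(\tau_j)+ChX .
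\]
We integrate over $(0,1)$ with respect to $\mathrm dh/h$. Each $\tau_j$ is a fixed multiple of $h$, not larger than $h$, so \eqref{Kint} gives
\[
\Sigma\le\frac Cc\,X+C\,c\,\Sigma .
\]
Choosing $c$ so that also $Cc\le\frac12$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{l:remove}}

\noindent\textit{Step 1: local rigid motions.}
We prove the following variant of the inequality in \cite{ChCoFr}. For every $\eta\in(0,\frac12)$ there are $\delta\in(0,1)$ and $C$ such that, if $B$ is a ball of radius $r$ with $\Hd(Z\cap B)\le\delta r^2$, then some rigid motion $a$ satisfies
\begin{equation}\label{rigid}
\Lt\big(\{x\in B:\ |\vp-a|>Cr^{-2}|E\vp|(B\setminus Z)\}\big)\le\eta\,\Lt(B).
\end{equation}
By scaling let $r=1$, and put $\epsilon:=|E\vp|(B\setminus Z)$. Fix $\xi\in\R^3$ and consider the points $x$ with $x,x+\xi\in B$. Those for which the segment $[x,x+\xi]$ meets $Z$ form a set of volume at most $|\xi|\delta$. By slicing, the integral of $|(\vp(x+\xi)-\vp(x))\cdot\xi|$ over the others is at most $|\xi|^2\epsilon$. Thus the set
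\[
\mathcal D:=\{(x,y)\in B\times B:\ |(\vp(y)-\vp(x))\cdot(y-x)|>\epsilon/\delta\}
\]
has measure at most $C\delta$.

Fix four small balls in $B$ around the vertices of a regular tetrahedron. If $\delta$ is small, Chebyshev's inequality provides points $x^0,\dots,x^3$, one in each ball, such that no pair $(x^i,x^j)$ lies in $\mathcal D$ and each section $\{y:(x^i,y)\in\mathcal D\}$ has volume at most $\eta\Lt(B)/4$. The affine map which interpolates $\vp$ at these points has strain at most $C\epsilon/\delta$, since the six edge directions determine a symmetric matrix. So there is a rigid motion $a$ with $|\vp(x^i)-a(x^i)|\le C\epsilon/\delta$. For $y$ outside the four sections we get
\[
|(\vp(y)-a(y))\cdot(y-x^i)|\le C\epsilon/\delta,\qquad i=0,\dots,3 .
\]
Taking differences bounds $(\vp(y)-a(y))\cdot(x^i-x^0)$ for $i=1,2,3$, and \eqref{rigid} follows.

\medskip\noindent\textit{Step 2: the set $U$.}
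Let $\eta$ be an absolute constant, fixed below, and let $\delta$ be given by Step 1. Define $U$ as the union of all open balls $B(x,r)$ with
\[
\Hd(Z\cap B(x,r))>\delta\,(r/21)^2 .
\]
Their radii are bounded, so $U$ is bounded. Since $Z$ is rectifiable, it has density one at $\Hd$-a.e.\ of its points, and hence $\Hd(Z\setminus U)=0$. The $5r$-covering lemma completes the proof of (i).

Take a Whitney covering of $U$ by balls $B^j=B(y_j,r_j)$, with $r_j=\frac1{20}\dist(y_j,\partial U)$. These balls have bounded overlap, and the concentric balls of half the radius still cover $U$. Let $(\eta_j)$ be a partition of unity with $\eta_j\in C^\infty_c(B(y_j,\frac34r_j))$ and $|\nabla\eta_j|\le C/r_j$. Write $j\sim k$ if the supports of $\eta_j$ and $\eta_k$ meet. Each $j$ has a bounded number of such neighbours, and for them $B^j$, $B^k$ and $B^j\cap B^k$ have comparable volumes.

The ball $B(y_j,21r_j)$ is not contained in $U$. Hence $\Hd(Z\cap B^j)\le\delta r_j^2$, and Step 1 provides a rigid motion $a_j$ on $B^j$. Put $\epsilon_j:=|E\vp|(B^j\setminus Z)$. We fix $\eta$ so small that, for $j\sim k$, the two exceptional sets in \eqref{rigid} cover at most half of $B^j\cap B^k$. An affine map is controlled on a ball by its average modulus on any subset of comparable volume. Therefore
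\begin{equation}\label{neigh}
\|a_j-a_k\|_{L^\infty(B^j)}\le Cr_j^{-2}(\epsilon_j+\epsilon_k)\qquad\text{for }j\sim k .
\end{equation}
In the same way we can compare $a_j$ with the rigid motion given by the usual Korn--Poincar\'e inequality in $\BD(B^j)$, and we obtain
\begin{equation}\label{KP}
\|\vp-a_j\|_{L^1(B^j)}\le Cr_j|E\vp|(B^j).
\end{equation}

\medskip\noindent\textit{Step 3: gluing.}
Define
\[
\tilde\vp:=\vp-\sum_j\eta_j(\vp-a_j).
\]
By \eqref{KP} and the bounded overlap, the series converges absolutely in $\BD(\R^3)$. Each term has compact support in $U$, which gives (ii). In $U$ the function $\tilde\vp=\sum_k\eta_ka_k$ is smooth, and on the support of $\eta_j$
\[
e(\tilde\vp)=\sum_{k\sim j}\nabla\eta_k\odot(a_k-a_j).
\]
By \eqref{neigh}, $|E\tilde\vp|(U)\le C\sum_j\epsilon_j\le C|E\vp|(U\setminus Z)$. This proves (iii). \qed

\end{document}
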